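\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

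\begin{document}

\title{From Kernels to Multipliers on $2$-Step Stratified Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\section*{Abstract}
Let $\Lc$ be a sub-Laplacian on a $2$-step stratified group $G$, and let $\Tc$ be a basis of a subspace $\tf$ of the second layer. If $G$ is not an $MW^+$ group, we prove that every multiplier of $(\Lc,-i\Tc)$ with an integrable kernel has a continuous representative, and that every multiplier with a Schwartz kernel has a Schwartz representative. This removes all the additional hypotheses from theorems of M.~Calzi. If $G$ is an $MW^+$ group and $\tf$ is the whole second layer, we give a necessary and sufficient condition for each of the two properties. If $G$ is an $MW^+$ group and $\tf$ is a proper subspace, we show that both properties hold for almost every $\tf$, and that both can fail.
\end{small}

\section{Introduction}

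A translation-invariant operator on $\R^n$ can be described by its convolution kernel or by its Fourier multiplier. An integrable kernel gives a continuous multiplier, and a Schwartz kernel gives a Schwartz multiplier. On a nilpotent Lie group, the joint functional calculus of a commuting family of left-invariant differential operators again pairs multipliers with kernels, and the two implications become properties which the family may or may not have. Following M.~Calzi~\cite{C1}, we call them $(RL)$ and $(S)$.

The passage from multipliers to kernels is well understood: Schwartz multipliers have Schwartz kernels, by theorems of A.~Hulanicki~\cite{Hul} and A.~Martini~\cite{Mar}. In the opposite direction, A.~Martini, F.~Ricci and L.~Tolomeo~\cite{MRT} proved $(RL)$ and $(S)$ for a single homogeneous sub-Laplacian on a stratified group. For families which come from nilpotent Gelfand pairs, property $(S)$ was established in many cases by F.~Astengo, B.~Di~Blasio and F.~Ricci~\cite{ADR1,ADR2} and by V.~Fischer, F.~Ricci and O.~Yakimova~\cite{FRY}.

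The closest earlier work is~\cite{C1,C2}. It concerns the families $(\Lc,-i\Tc)$ on a $2$-step stratified group $G$, where $\Lc$ is a sub-Laplacian and $\Tc$ spans a subspace $\tf$ of the second layer $\gf_2$. Each $\omega\in\gf_2^*$ defines a skew-symmetric endomorphism $J_\omega$ of the first layer, and $G$ is an $MW^+$ group if some $J_\omega$ is invertible. For groups which are \emph{not} $MW^+$, property $(RL)$ is proved in~\cite[Theorems 10.2, 10.4, 10.5]{C1} in three cases: when the projector onto $\ker J_\omega$ extends continuously from generic $\omega$ to all $\omega\neq0$, when $G$ is free, and when $\tf\ne\gf_2$. Property $(S)$ is proved in~\cite[Theorems 11.2, 11.3]{C1} when $J_\omega$ has constant rank on $\gf_2^*\setminus\{0\}$, and for sums of sub-Laplacians on products of such groups. For $MW^+$ groups, \cite{C2} gives sufficient conditions, also for families with several sub-Laplacians, and studies Heisenberg groups and their products in detail.

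We prove the following results, in which the sub-Laplacian is arbitrary.
\begin{itemize}
\item If $G$ is not an $MW^+$ group, then $(RL)$ and $(S)$ hold for every $\tf$, with no further assumption (Theorems~\ref{thm:RL} and~\ref{thm:S}).

\item If $G$ is an $MW^+$ group and $\tf=\gf_2$, then $(S)$ holds if and only if the ratios of the eigenvalues of $J_\omega$ are rational and independent of $\omega$. Property $(RL)$ holds if and only if these ratios are independent of $\omega$ and an explicit linear system has only constant solutions (Theorem~\ref{thm:full}). In particular, $(RL)$ does not imply $(S)$ for these families.

\item If $G$ is an $MW^+$ group and $\tf\neq\gf_2$, then $(RL)$ and $(S)$ hold under a condition on the flat pieces of the norm $\omega\mapsto\tr|J_\omega|$. Almost every $\tf$ satisfies it, and on a M\'etivier group every $\tf$ does (Proposition~\ref{prop:adm}). Without it, both properties can fail (Proposition~\ref{prop:counter}).
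\end{itemize}
Thus both questions are completely answered for the groups considered in~\cite{C1}, and for $\tf=\gf_2$ on all $2$-step stratified groups. We do not classify the exceptional subspaces in the third case.

The obstacle to $(S)$ pointed out in~\cite{C1} is that the eigenfunctions used to recover the multiplier are not differentiable where the rank of $J_\omega$ drops. We do not differentiate them there. Instead, we show that being a function of $\Lc$ at a given value $\eta$ of $-i\Tc$ is a closed condition in $\eta$. This allows us to carry out the expansion of D.~Geller~\cite{Gel}, which is used at $\eta=0$ in~\cite{ADR1,ADR2,C1}, at \emph{every} $\eta$. The multiplier therefore has a Taylor expansion at each point of the spectrum. To deduce smoothness, we treat $|J_\omega|$ as an independent variable and apply the composite function theorem of E.~Bierstone and P.~Milman. That theorem already appears in~\cite[Section 7]{C1}, where it serves to pass from a family to a polynomial image of it.

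Sections~\ref{sec:not} and~\ref{sec:tw} contain notation and preliminaries. Properties $(RL)$ and $(S)$ are proved in Sections~\ref{sec:RL} and~\ref{sec:S}. The last two sections deal with $MW^+$ groups.

\section{Definitions and Notation}\label{sec:not}

We identify $G$ with its Lie algebra $\gf_1\oplus\gf_2$, where $\gf_2=[\gf_1,\gf_1]$ is central, so that $(x,t)(x',t')=(x+x',t+t'+\frac12[x,x'])$. We write $\Lc=-\sum_{j=1}^nX_j^2$, where $X_1,\dots,X_n$ is a basis of $\gf_1$ and $n\geq1$. This basis identifies $\gf_1$ with the Euclidean space $\R^n$. For $\omega\in\gf_2^*$, define
\[
\langle J_\omega x,y\rangle=\omega([x,y]),\qquad |J_\omega|=(-J_\omega^2)^{1/2},\qquad N(\omega)=\tfrac12\tr|J_\omega|.
\]
Since $\omega\mapsto J_\omega$ is linear and one-to-one, $N$ is a norm. Let $\Omega$ be the set where $J_\omega$ is invertible. The points outside $\Omega$ are called \emph{singular}. Thus $G$ is an $MW^+$ group if $\Omega\ne\emptyset$; it is a M\'etivier group if, moreover, $0$ is the only singular point.

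Let $\Tc=(T_1,\dots,T_d)$ be a basis of a subspace $\tf$ of $\gf_2$. We use it to identify $\tf^*$ with $\R^d$, and we put $D=-i\Tc$. Let $\rho\colon\gf_2^*\to\tf^*$ be the restriction mapping, and define
\[
\kf=\ker\rho,\qquad F_\eta=\rho^{-1}(\eta),\qquad b(\eta)=\min_{F_\eta}N,\qquad \Sigma=\{(\lambda,\eta)\in\R\times\tf^*\colon\lambda\geq b(\eta)\}.
\]
Then $b$ is a norm on $\tf^*$ and $\Sigma$ is a closed convex cone.

A \emph{multiplier} is a bounded Borel function $m$ on $\R\times\tf^*$. Its kernel $\Kc(m)$ is defined by $m(\Lc,D)\varphi=\varphi*\Kc(m)$. A \emph{representative} of $m$ is a multiplier with the same kernel, that is, one which equals $m$ almost everywhere for the joint spectral measure. We write $\Kc_\Lc(g)$ for the kernel of $g(\Lc)$. By~\cite{Hul} and~\cite[Proposition 4.2.1]{Mar}, $\Kc_\Lc$ and $\Kc$ map $\Sc(\R)$ and $\Sc(\R\times\tf^*)$, respectively, continuously into $\Sc(G)$.

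\begin{definition}
The family $(\Lc,-i\Tc)$ has property $(RL)$ if each multiplier with kernel in $L^1(G)$ has a continuous representative. It has property $(S)$ if each multiplier with kernel in $\Sc(G)$ has a representative in $\Sc(\R\times\tf^*)$.
\end{definition}

In the first case the representative can be chosen to vanish at infinity (cf.~\cite[Proposition 3.2.11]{Mar}).

\begin{definition}\label{def:adm}
Let $Z$ be the set of $\omega\in\Omega$ such that $N$ is constant on a neighbourhood of $\omega$ in $\omega+\kf$. We say that $\tf$ is \emph{admissible} if either $G$ is not an $MW^+$ group, or $\tf\neq\gf_2$ and $Z$ is open in $\gf_2^*$ (possibly empty).
\end{definition}

If $G$ is not an $MW^+$ group, then $Z$ is empty; hence $Z$ is open for every admissible $\tf$. Since a local minimum of a convex function is global, $N=b\circ\rho$ on $Z$.

A continuous function on a half-line $[c,\infty)$ is tacitly extended to $\R$ by its value at $c$.

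\section{Twisted Laplacians}\label{sec:tw}

For $f\in L^1(G)$ and $\omega\in\gf_2^*$, put $f^\omega(x)=\int f(x,t)e^{-i\omega(t)}\,\dd t$. On $L^2(\R^n)$, consider the operators
\[
L_\omega=-\sum_{j=1}^n\Big(\partial_j+\frac i2(J_\omega x)_j\Big)^2,\qquad
C_\omega(v)u(x)=\int u(x-y)v(y)e^{-\frac i2\langle J_\omega x,y\rangle}\,\dd y\quad(v\in L^1(\R^n)),
\]
and write $M_\omega(f)=C_\omega(f^\omega)$. The operator $L_\omega$ is essentially self-adjoint on $\Sc(\R^n)$. The mapping $C_\omega$ is one-to-one, $\|M_\omega(f)\|\leq\|f\|_1$, and $M_\omega(f)$ is strongly continuous in $\omega$. The Fourier transform in $t$ turns $\Lc$, $D$ and right convolution by $f$ into the direct integrals of $L_\omega$, $\rho(\omega)$ and $M_\omega(f)$. Hence
\begin{equation}\label{eq:fibres}
f=\Kc(m)\quad\Longleftrightarrow\quad M_\omega(f)=m(L_\omega,\rho(\omega))\ \text{ for almost every }\omega.
\end{equation}

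We recall the spectral resolution of $L_\omega$ (cf.~\cite[Chapters 1 and 2]{Tha}). Take $\omega\in\Omega$. Split $\R^n$ into mutually orthogonal $J_\omega$-invariant subspaces $V_1,\dots,V_h$, of dimensions $2n_1,\dots,2n_h$, such that $|J_\omega|$ acts on $V_j$ as a scalar $\mu_j$. The $\mu_j$ are the \emph{frequencies} of $\omega$. One may take the $V_j$ to be planes, or to be the eigenspaces of $|J_\omega|$. Let $P_j$ be the orthogonal projector onto $V_j$. Then $L_\omega=\sum_jL_{\omega,j}$, where $L_{\omega,j}$ is the twisted Laplacian of $V_j$. These operators commute and have the joint eigenvalues $((2k_j+n_j)\mu_j)_j$, for $k\in\N^h$. The corresponding projectors add up to the identity and are given by
\begin{equation}\label{eq:laguerre}
\Pi_{k,\omega}=C_\omega(\gamma_{k,\omega}u_{k,\omega}),\quad
u_{k,\omega}(x)=\prod_j\ell_{k_j}^{\,n_j-1}\big(\tfrac12\mu_j|P_jx|^2\big),\quad
\gamma_{k,\omega}=\prod_j\Big(\frac{\mu_j}{2\pi}\Big)^{n_j}\binom{k_j+n_j-1}{k_j}.
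\end{equation}
Here, for $k,q\in\N$ and $r\geq0$,
\begin{equation}\label{eq:series}
\ell_k^{\,q}(r)=e^{-r/2}\sum_{l=0}^k\binom kl\frac{q!\,(-r)^l}{(q+l)!},\qquad\text{and}\qquad|\ell_k^{\,q}(r)|\leq1=\ell_k^{\,q}(0).
\end{equation}
The function $u_{k,\omega}$ is an eigenfunction of $L_\omega$ with eigenvalue $\lambda_k(\omega)=\sum_j(2k_j+n_j)\mu_j$, and $\lambda_0(\omega)=N(\omega)$.

If $\omega$ is singular, then $L_\omega$ is the sum of the positive Laplacian of $\ker J_\omega$ and an operator of the above kind on $(\ker J_\omega)^\perp$. Its spectrum is $[N(\omega),\infty)$ and is purely absolutely continuous.

\begin{lemma}\label{lem:strong}
Let $\omega_i\to\omega$, and let $(g_i)$ be a uniformly bounded sequence of continuous functions on $\R$ which converges locally uniformly to $g$. Then $g_i(L_{\omega_i})\to g(L_\omega)$ strongly.
\end{lemma}

In particular, if $m$ is continuous, then the identity in~\eqref{eq:fibres} holds for \emph{every} $\omega$.

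\begin{proof}
We have $L_{\omega_i}u\to L_\omega u$ for $u$ in the common core $\Sc(\R^n)$. So $g(L_{\omega_i})\to g(L_\omega)$ strongly, by~\cite[Theorems VIII.25 and VIII.20]{RS}. For the same $u$,
\[
\|(g_i-g)(L_{\omega_i})u\|_2\leq\|(1+L_{\omega_i})u\|_2\,\sup_{\lambda\geq0}\frac{|g_i(\lambda)-g(\lambda)|}{1+\lambda}\to0.\qedhere
\]
\end{proof}

As in~\cite[Lemma 10.1]{C1}, we shall recover multipliers from ground states. For $f\in L^1(G)$, define the continuous function
\[
\Phi_f(\omega,\tau)=\int_{\R^n} f^\omega(x)\,e^{-i\langle\tau,x\rangle-\frac14\langle|J_\omega|x,x\rangle}\,\dd x\qquad(\omega\in\gf_2^*,\ \tau\in\R^n).
\]

\begin{lemma}\label{lem:values}
Take $f\in L^1(G)$, $\omega\in\gf_2^*$ and a bounded Borel function $g$ such that $M_\omega(f)=g(L_\omega)$.
\begin{enumerate}
\item If $\omega\in\Omega$, then $g(\lambda_k(\omega))=\int f^\omega u_{k,\omega}$ for every $k$. In particular, $g(N(\omega))=\Phi_f(\omega,0)$.
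\item If $\omega$ is singular, then $g$ agrees almost everywhere on $[N(\omega),\infty)$ with a bounded continuous function $\tilde g$. We have $M_\omega(f)=\tilde g(L_\omega)$, and $\tilde g(N(\omega)+|\tau|^2)=\Phi_f(\omega,\tau)$ for every $\tau\in\ker J_\omega$. If $f\in\Sc(G)$, then we may take $\tilde g\in\Sc(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\Sc(\R^n)$, the function $M_\omega(f)u$ is continuous, and its value at $0$ is $\int f^\omega(y)u(-y)\,\dd y$. The choice $u=u_{k,\omega}$ proves the first assertion. For the second one, take $\chi\in C_c^\infty(\ker J_\omega)$ and
\[
u(x)=e^{-\frac14\langle|J_\omega|x,x\rangle}\int_{\ker J_\omega}\chi(\tau)e^{i\langle\tau,x\rangle}\,\dd\tau .
\]
Applying $g(L_\omega)$ to $u$ multiplies $\chi(\tau)$ by $g(N(\omega)+|\tau|^2)$. Evaluating at $0$, we find $g(N(\omega)+|\tau|^2)=\Phi_f(\omega,\tau)$ for almost every $\tau\in\ker J_\omega$. Thus the continuous function $\Phi_f(\omega,\cdot)$ is radial on $\ker J_\omega$, and this defines $\tilde g$. By absolute continuity, $g(L_\omega)=\tilde g(L_\omega)$. If $f\in\Sc(G)$, then $s\mapsto\tilde g(N(\omega)+s^2)$ is an even Schwartz function, hence a Schwartz function of $s^2$ by Whitney's theorem~\cite{Whi}.
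\end{proof}

\begin{lemma}\label{lem:line}
Let $\omega_s=\omega+s\zeta$ be a line in $\gf_2^*$, let $I$ be a component of $\{s\colon\omega_s\in\Omega\}$, and put $\nu(s)=N(\omega_s)$.
\begin{enumerate}
\item The frequencies of $\omega_s$, relative to a splitting into planes, can be labelled so as to be analytic on $I$. The mapping $s\mapsto|J_{\omega_s}|$ is analytic on $I$, and each of its derivatives of positive order is bounded on $I$.
\item If $\nu''$ vanishes at a point of $I$, then $\nu$ is affine on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf1.} By Rellich's theorem~\cite[Chapter II, \S6.1]{Kat}, the Hermitian matrix $iJ_{\omega_s}$ has eigenvalues and eigenprojectors which are analytic on all of $\R$. The eigenvalues keep their signs on $I$. So $|J_{\omega_s}|$ agrees on $I$ with a function which is analytic on $\R$. The same argument for $iJ_\zeta+r\,iJ_\omega$ gives $|J_{\omega_s}|=|s|R_\pm(1/s)$ for large $\pm s$, with $R_\pm$ analytic near $0$. The bounds follow.

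{\bf2.} Suppose that the point is $0$. Put $B=iJ_\zeta$, and let $\Pi(s)$ be the spectral projector of $iJ_{\omega_s}$ for $(0,\infty)$. Since $\nu(s)$ is the sum of the positive eigenvalues of $iJ_{\omega_s}$, we have $\nu'(s)=\tr(\Pi(s)B)$. Choose an orthonormal basis of eigenvectors of $iJ_\omega$, with eigenvalues $\alpha_j$. The $(j,l)$ entry of $\Pi'(0)$ is $B_{jl}/|\alpha_j-\alpha_l|$ if $\alpha_j\alpha_l<0$, and is $0$ otherwise. Hence
\[
\nu''(0)=2\sum_{\alpha_j>0>\alpha_l}\frac{|B_{jl}|^2}{\alpha_j-\alpha_l}.
\]
If this vanishes, then $B$ commutes with $\Pi(0)$, so $\Pi(s)=\Pi(0)$ for small $s$. Then $\nu$ is affine near $0$, and on $I$ by analyticity.
\end{proof}

\begin{definition}\label{def:A}
For $\eta\in\tf^*$, let $\Ac_\eta$ be the space of $f\in L^1(G)$ for which there is a bounded continuous function $g$ such that $M_\omega(f)=g(L_\omega)$ for every $\omega\in F_\eta$. Put $\Sc_\Ac=\Sc(G)\cap\bigcap_\eta\Ac_\eta$.
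\end{definition}

Whether $f$ belongs to $\Ac_\eta$ depends only on the $f^\omega$ with $\omega\in F_\eta$. Also, $D^\alpha\Kc_\Lc(g)\in\Sc_\Ac$ for every $g\in\Sc(\R)$ and $\alpha\in\N^d$.

\section{Property $(RL)$}\label{sec:RL}

In this section $\tf$ is admissible. Define
\[
Y=\{(\omega,\tau)\in\gf_2^*\times\R^n\colon J_\omega\tau=0\},\qquad p(\omega,\tau)=(N(\omega)+|\tau|^2,\rho(\omega)).
\]
The mapping $p\colon Y\to\Sigma$ is continuous and proper. It is also onto: starting from a minimum point of $N$ on $F_\eta$, let $\tau$ vary if $\Omega=\emptyset$, and let $\omega$ vary in $F_\eta$ if $\kf\neq0$. If $f\in\Ac_\eta$, then Lemma~\ref{lem:values} shows that the function $g$ of Definition~\ref{def:A} is uniquely determined on $[b(\eta),\infty)$. We denote it by $m_f(\cdot,\eta)$, so that
\begin{equation}\label{eq:ground}
m_f(p(\omega,\tau))=\Phi_f(\omega,\tau)\qquad(\omega\in F_\eta,\ \tau\in\ker J_\omega).
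\end{equation}
In particular, $|m_f|\leq\|f\|_1$.

If $\kf\neq0$, we fix a non-zero $\zeta\in\kf$. We call $\omega$ an \emph{initial point} if $N(\omega+s\zeta)>N(\omega)$ for every $s>0$. In this case $s\mapsto N(\omega+s\zeta)$ is, by convexity, a Lipschitz homeomorphism of $[0,\infty)$ onto $[N(\omega),\infty)$. Given $f\in L^1(G)$, the formula
\[
\psi_\omega(N(\omega+s\zeta))=\Phi_f(\omega+s\zeta,0)\qquad(s\geq0)
\]
then defines a bounded continuous function $\psi_\omega$ on $[N(\omega),\infty)$. On each line parallel to $\zeta$, and hence on each $F_\eta$, the minimum of $N$ is attained at some initial point.

\begin{proposition}\label{prop:ae}
Take $f\in L^1(G)$, $\eta\in\tf^*$ and a bounded Borel function $g$ such that $M_\omega(f)=g(L_\omega)$ for almost every $\omega\in F_\eta$. Then $f\in\Ac_\eta$.
\end{proposition}

\begin{proof}
If $\kf=0$, then $F_\eta$ consists of one singular point and Lemma~\ref{lem:values} applies. Assume that $\kf\ne0$. Call $\omega\in F_\eta$ \emph{good} if $g$ agrees almost everywhere on $[N(\omega),\infty)$ with a continuous function $g_\omega$ such that $M_\omega(f)=g_\omega(L_\omega)$.

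{\bf1.} We show that the good points are dense in $F_\eta$. If $F_\eta\cap\Omega=\emptyset$, this follows from Lemma~\ref{lem:values}. Otherwise, almost every line $\omega_s=\omega_0+s\zeta$ in $F_\eta$ has only finitely many singular points and satisfies $M_{\omega_s}(f)=g(L_{\omega_s})$ for almost every $s$. We prove that all the points of such a line are good. Choose $\omega_0$ to be an initial point where $N$ attains its minimum on the line, and put $\psi=\psi_{\omega_0}$. By Lemma~\ref{lem:values}, and since Lipschitz mappings preserve negligible sets, $g=\psi$ almost everywhere on $[N(\omega_0),\infty)$.

Let $I$ be as in Lemma~\ref{lem:line}, with analytic frequencies $\mu_j(s)$, and let $\lambda_k(s)=\sum_j(2k_j+1)\mu_j(s)$. We claim that
\begin{equation}\label{eq:branch}
g(\lambda_k(s))=\psi(\lambda_k(s))\quad\text{for almost every }s\in I.
\end{equation}
If $\lambda_k$ is not constant, this holds because negligible sets have negligible preimages under a non-constant analytic function. Suppose that $\lambda_k$ has a constant value $\lambda$. Then $N(\omega_s)\leq\lambda$ on $I$, so $I$ is bounded, and some $\mu_j(s)$ tends to $0$ at its right endpoint $s_1$. Let $k'$ be obtained from $k$ by adding $1$ to $k_j$. The function $\lambda_{k'}=\lambda+2\mu_j$ is not constant. Hence, for almost every $s\in I$,
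\[
g(\lambda)-\psi(\lambda+2\mu_j(s))=\int f^{\omega_s}\,(u_{k,\omega_s}-u_{k',\omega_s}).
\]
By~\eqref{eq:laguerre} and~\eqref{eq:series}, $u_{k,\omega_s}-u_{k',\omega_s}$ is bounded by $2$ and tends to $0$ pointwise as $s\to s_1$. So $g(\lambda)=\psi(\lambda)$, and~\eqref{eq:branch} is proved. It follows that $M_{\omega_s}(f)=\psi(L_{\omega_s})$ for almost every $s\in\R$, hence for every $s$ by Lemma~\ref{lem:strong}.

{\bf2.} By~{\bf1}, the $g_\omega$ patch together to a bounded continuous function $g_0$ on $(b(\eta),\infty)$. The identity $g_0(N(\omega))=\Phi_f(\omega,0)$ holds at the good points with $N(\omega)>b(\eta)$. By density, it holds at all points of $F_\eta$ with $N(\omega)>b(\eta)$. Thus $g_0$ is the restriction of $\psi_{\omega_*}$, where $\omega_*\in F_\eta$ is an initial point with $N(\omega_*)=b(\eta)$. Consequently $M_\omega(f)=\psi_{\omega_*}(L_\omega)$ at the good points, and on all of $F_\eta$ by Lemma~\ref{lem:strong}.
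\end{proof}

In the next result $f$ need not be the kernel of a multiplier. This will be essential for property $(S)$.

\begin{proposition}\label{prop:closed}
For every $f\in L^1(G)$, the set of $\eta\in\tf^*$ such that $f\in\Ac_\eta$ is closed.
\end{proposition}

\begin{proof}
Let $\eta_i\to\eta$ and $f\in\Ac_{\eta_i}$, and put $g_i=m_f(\cdot,\eta_i)$. Choose $\eps_i\to0$ in $\gf_2^*$ with $\rho(\eps_i)=\eta_i-\eta$.

{\bf1.} Assume that $\kf=0$, so that $\Omega=\emptyset$ and $F_\eta=\{\omega\}$. Choose unit vectors $\tau_i\in\ker J_{\omega+\eps_i}$. Passing to a subsequence, we may assume that they converge. By~\eqref{eq:ground},
\[
g_i(\lambda)=\Phi_f\big(\omega+\eps_i,(\lambda-N(\omega+\eps_i))_+^{1/2}\tau_i\big)\qquad(\lambda\in\R).
\]
So $(g_i)$ converges locally uniformly to a bounded continuous function $g$. Lemma~\ref{lem:strong} gives $M_\omega(f)=g(L_\omega)$.

{\bf2.} Assume from now on that $\kf\ne0$, and write $b=b(\eta)$. Let $\omega_*\in F_\eta$ be an initial point with $N(\omega_*)=b$, and put $g=\psi_{\omega_*}$. Suppose that $\lambda_i\to\lambda>b$. For large $i$ there is $s_i\geq0$ with $N(\omega_*+\eps_i+s_i\zeta)=\lambda_i$. The sequence $(s_i)$ is bounded, so it converges to the unique $s\geq0$ with $N(\omega_*+s\zeta)=\lambda$. By~\eqref{eq:ground}, $g_i(\lambda_i)\to g(\lambda)$. Hence $g_i\to g$ locally uniformly on $(b,\infty)$.

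Take $\omega\in F_\eta$ and $\chi\in C_c((b,\infty))$. Passing to the limit in $M_{\omega+\eps_i}(f)\chi(L_{\omega+\eps_i})=(g_i\chi)(L_{\omega+\eps_i})$, we get $M_\omega(f)\chi(L_\omega)=(g\chi)(L_\omega)$. Therefore
\begin{equation}\label{eq:perp}
M_\omega(f)=g(L_\omega)\quad\text{on the orthogonal complement of }\ker(L_\omega-b).
\end{equation}
This kernel is trivial if $\omega$ is singular or $N(\omega)>b$. Every point of $F_\eta\setminus Z$ lies in the closure of the set of such points. So $M_\omega(f)=g(L_\omega)$ for every $\omega\in F_\eta\setminus Z$.

{\bf3.} Take $\omega\in F_\eta\cap Z$. Since $Z$ is open, $N(\omega+\eps_i)=b(\eta_i)$ for large $i$. Hence
\[
\Phi_f(\omega,0)=\lim_ig_i(b(\eta_i)),
\]
so that $\Phi_f(\cdot,0)$ is constant on $F_\eta\cap Z$. This set is non-empty, bounded and open in $F_\eta$, so it has a boundary point $\omega'\in F_\eta\setminus Z$. We have $N(\omega')=b$, and $\Phi_f(\omega',0)=g(b)$ by~{\bf2} and Lemma~\ref{lem:values}. Thus $g_i(b(\eta_i))\to g(b)$.

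Since $\omega\in\Omega$, there is $\delta>0$ such that, for large $i$, the only point of the spectrum of $L_{\omega+\eps_i}$ below $b+\delta$ is $b(\eta_i)$. Take $\chi\in C_c((b-\delta,b+\delta))$ with $\chi(b)=1$. Then $M_{\omega+\eps_i}(f)\chi(L_{\omega+\eps_i})=g_i(b(\eta_i))\chi(L_{\omega+\eps_i})$. In the limit, we see that $M_\omega(f)$ acts as $g(b)$ on $\ker(L_\omega-b)$. Together with~\eqref{eq:perp}, this gives $M_\omega(f)=g(L_\omega)$.
\end{proof}

\begin{theorem}\label{thm:RL}
Assume that $G$ is not an $MW^+$ group or, more generally, that $\tf$ is admissible. Then $(\Lc,-i\Tc)$ has property $(RL)$. More precisely, if $f=\Kc(m)\in L^1(G)$, then $f\in\Ac_\eta$ for every $\eta$, and $m_f$ extends from $\Sigma$ to a continuous representative of $m$.
\end{theorem}

\begin{proof}
By~\eqref{eq:fibres}, Fubini's theorem and Proposition~\ref{prop:ae}, $f\in\Ac_\eta$ for almost every $\eta$. By Proposition~\ref{prop:closed}, this holds for every $\eta$. Now $m_f\circ p=\Phi_f$ is continuous on $Y$, and $p\colon Y\to\Sigma$ is proper and onto. So $m_f$ is continuous on $\Sigma$. By~\eqref{eq:fibres}, every bounded continuous extension of $m_f$ has kernel $f$.
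\end{proof}

\section{Property $(S)$}\label{sec:S}

We first prove smoothness in $\lambda$ for fixed $\eta$. As in~\cite{MRT}, the tool at the bottom of the spectrum is Whitney's theorem on even functions.

\begin{proposition}\label{prop:fibreS}
Assume that $\tf$ is admissible, and take $f\in\Sc(G)\cap\Ac_\eta$. Then $g=m_f(\cdot,\eta)$ agrees on $[b(\eta),\infty)$ with an element of $\Sc(\R)$.
\end{proposition}

\begin{proof}
If $N$ attains its minimum $b=b(\eta)$ on $F_\eta$ at a singular point, apply Lemma~\ref{lem:values}. This covers all groups which are not $MW^+$.

Otherwise $\kf\ne0$. Let $\omega$ be a minimum point and $\zeta$ a non-zero element of $\kf$. Take $\omega_s$, $\nu$ and $I=(s_0,s_1)\ni0$ as in Lemma~\ref{lem:line}. Then $\nu'(0)=0$. If $\nu''(0)$ were $0$, then $\nu$ would be constant on $I$; so $I$ would be bounded, and its endpoints would give singular minimum points. Hence $\nu''(0)>0$.

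If $s_1<\infty$, then by Lemma~\ref{lem:values} the function $g$ agrees on $[\nu(s_1),\infty)$ with some $g_1\in\Sc(\R)$. Subtracting $\Kc_\Lc(g_1)$ from $f$, we may assume that $g$ vanishes on that half-line. Then $f^{\omega_s}=0$ for $s\geq s_1$, so the smooth mapping $s\mapsto f^{\omega_s}\in\Sc(\R^n)$ vanishes to infinite order at $s_1$.

Whether $s_1$ is finite or not, Lemma~\ref{lem:line} now shows that $g(\nu(s))=\Phi_f(\omega_s,0)$ is smooth on $I$ and that all its derivatives tend to $0$ as $s\to s_1$, rapidly if $s_1=\infty$. On $(0,s_1)$ the function $\nu'$ is positive and increasing, and the derivatives of $\nu$ of positive order are bounded. Therefore $g$ is smooth on $(b,\infty)$, and all its derivatives decay rapidly at infinity.

Finally, $\nu(s)=b+w(s)^2$ for a local diffeomorphism $w$ with $w(0)=0$. So $g(b+w^2)$ is a smooth even function of $w$ near $0$, and $g$ extends smoothly across $b$ by~\cite{Whi}.
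\end{proof}

The following expansion is modelled on~\cite{Gel} and~\cite[Lemma 11.1]{C1}. We state it without assuming that $\tf$ is admissible, since we shall need it again in Section~\ref{sec:full}.

\begin{lemma}\label{lem:geller}
Take $\eta_0\in\tf^*$, and assume that the following hold for every $\varphi\in\Sc(G)$:
\begin{enumerate}
\item[(i)] if there is a non-zero $\delta\in\tf^*$ such that $\varphi\in\Ac_{\eta_0+s\delta}$ for every $s>0$, then $\varphi\in\Ac_{\eta_0}$;
\item[(ii)] if $\varphi\in\Ac_{\eta_0}$, then the function $g$ of Definition~\ref{def:A} can be chosen in $\Sc(\R)$.
\end{enumerate}
Then, for every $f\in\Sc_\Ac$, there are $g_\alpha\in\Sc(\R)$ and $f_\alpha\in\Sc(G)$ $(\alpha\in\N^d)$ such that, for every $k\in\N$,
\begin{equation}\label{eq:geller}
f=\sum_{|\alpha|<k}(D-\eta_0)^\alpha\Kc_\Lc(g_\alpha)+\sum_{|\alpha|=k}(D-\eta_0)^\alpha f_\alpha .
\end{equation}
\end{lemma}

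\begin{proof}
Put $f_0=f$, and assume that~\eqref{eq:geller} has been obtained for some $k$. We claim that $f_\alpha\in\Ac_{\eta_0}$ for $|\alpha|=k$. This is clear if $k=0$. If $k\geq1$, let $r$ be the last sum in~\eqref{eq:geller}; it belongs to $\Sc_\Ac$, since the other terms do. For $\delta\ne0$, $s>0$ and $\omega\in F_{\eta_0+s\delta}$,
\[
\sum_{|\alpha|=k}\delta^\alpha f_\alpha^\omega=s^{-k}r^\omega .
\]
By~(i), $\sum_{|\alpha|=k}\delta^\alpha f_\alpha\in\Ac_{\eta_0}$. Since $\delta$ is arbitrary and the monomials are linearly independent, the claim follows.

By~(ii), there is $g_\alpha\in\Sc(\R)$ such that the Schwartz function $(x,\omega)\mapsto(f_\alpha-\Kc_\Lc(g_\alpha))^\omega(x)$ vanishes where $\rho(\omega)=\eta_0$. By Hadamard's lemma for Schwartz functions, $f_\alpha-\Kc_\Lc(g_\alpha)=\sum_{j=1}^d(D_j-\eta_{0,j})f_{\alpha,j}$ with $f_{\alpha,j}\in\Sc(G)$. Substituting, we obtain~\eqref{eq:geller} for $k+1$.
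\end{proof}

We shall use two known results. The first is the uniformization theorem~\cite[Theorem 0.1]{BM2}. The second is the composite function theorem of~\cite{BM1} (see also~\cite[Theorem 7.1]{C1}). It holds whenever the image is Nash subanalytic, and semialgebraic sets are Nash subanalytic.

\begin{theorem}\label{thm:BM}
The following hold.
\begin{enumerate}
\item Every closed semialgebraic subset of a Euclidean space is the image of a real analytic manifold under a proper real analytic mapping.
\item Let $\Xc$ be a real analytic manifold, $\pi\colon\Xc\to\R^q$ a proper real analytic mapping with semialgebraic image, and $u\in C^\infty(\Xc)$. Assume that for every $y\in\pi(\Xc)$ there is $v_y\in C^\infty(\R^q)$ such that $u-v_y\circ\pi$ vanishes to infinite order at each point of $\pi^{-1}(y)$. Then $u=v\circ\pi$ for some $v\in C^\infty(\R^q)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:S}
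Assume that $G$ is not an $MW^+$ group or, more generally, that $\tf$ is admissible. Then $(\Lc,-i\Tc)$ has property $(S)$.
\end{theorem}

The theorem applies, for instance, to the free $2$-step groups on any odd number of generators, and to $G'\times\R$ for every $2$-step stratified group $G'$, with arbitrary $\Lc$ and $\tf$.

\begin{proof}
By Theorem~\ref{thm:RL}, it suffices to show that $m_f$ extends from $\Sigma$ to a Schwartz function for every $f\in\Sc_\Ac$.

{\bf1.} Fix $y_0=(\lambda_0,\eta_0)\in\Sigma$. By Propositions~\ref{prop:closed} and~\ref{prop:fibreS}, Lemma~\ref{lem:geller} applies at $\eta_0$. From~\eqref{eq:geller} and~\eqref{eq:ground} we get
\[
\Big|m_f(\lambda,\eta)-\sum_{|\alpha|<k}(\eta-\eta_0)^\alpha g_\alpha(\lambda)\Big|\leq|\eta-\eta_0|^k\sum_{|\alpha|=k}\|f_\alpha\|_1
\]
for every $(\lambda,\eta)\in\Sigma$ and every $k$. Expand each $g_\alpha$ at $\lambda_0$. By Borel's lemma there is $v_{y_0}\in C^\infty(\R\times\tf^*)$ such that, for every $k$,
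\begin{equation}\label{eq:peano}
m_f(y)-v_{y_0}(y)=O(|y-y_0|^k)\qquad\text{as }y\to y_0\text{ in }\Sigma.
\end{equation}

{\bf2.} Let $\widetilde Y$ be the set of $(\omega,\tau,R)$ such that $J_\omega\tau=0$ and $R$ is a positive semidefinite symmetric matrix with $R^2=-J_\omega^2$; thus $R=|J_\omega|$. This set is closed and semialgebraic. So it is the image of a proper analytic mapping $z\mapsto(\omega_z,\tau_z,R_z)$ defined on an analytic manifold $\Xc$. The mapping
\[
\pi(z)=\big(\tfrac12\tr R_z+|\tau_z|^2,\rho(\omega_z)\big)=p(\omega_z,\tau_z)
\]
is analytic and proper. Its image is $\Sigma$, which is semialgebraic, being a polynomial image of $\widetilde Y$. By~\eqref{eq:ground},
\[
m_f(\pi(z))=\int_Gf(x,t)\,e^{-i\omega_z(t)-i\langle\tau_z,x\rangle-\frac14\langle R_zx,x\rangle}\,\dd x\,\dd t .
\]
Since $R_z\geq0$ and $f\in\Sc(G)$, we may differentiate under the integral sign, so $m_f\circ\pi\in C^\infty(\Xc)$. By~\eqref{eq:peano}, $m_f\circ\pi-v_{y_0}\circ\pi$ vanishes to infinite order on $\pi^{-1}(y_0)$. Theorem~\ref{thm:BM} shows that $m_f$ is the restriction to $\Sigma$ of a smooth function.

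{\bf3.} Since $|m_f|\leq\|f\|_1$, the space $\Sc_\Ac$ is closed in $\Sc(G)$. For the same reason $f\mapsto m_f$ has a closed graph, as a mapping into the quotient of $C^\infty(\R\times\tf^*)$ by the functions which vanish on $\Sigma$. So it is continuous. As $\Sigma$ is the closure of its interior, the derivatives of $m_f$ on $\Sigma$ are well defined. Hence, for each multi-index $\beta$, there is a continuous seminorm $\|\cdot\|_{(\beta)}$ on $\Sc(G)$ such that
\[
|\partial^\beta m_f(y)|\leq\|f\|_{(\beta)}\qquad(f\in\Sc_\Ac,\ y\in\Sigma,\ |y|\leq1).
\]
Let $Q=n+2\dim\gf_2$. The function $f_r(x,t)=r^{-Q}f(x/r,t/r^2)$ belongs to $\Sc_\Ac$, and $m_{f_r}=m_f(r^2\,\cdot)$. As $r\to\infty$, $\|f_r\|_{(\beta)}$ grows at most like a power of $r$ whose exponent depends only on $\beta$. Thus
\[
|\partial^\beta m_f(y)|\leq C_{f,\beta}(1+|y|)^{e_\beta}\qquad(y\in\Sigma),
\]
with $e_\beta$ independent of $f$. Apply this to $(1+\Lc)^kf$, which belongs to $\Sc_\Ac$ and has multiplier $(1+\lambda)^km_f$. Since $1+\lambda$ is comparable to $1+|y|$ on $\Sigma$ and $k$ is arbitrary, Leibniz's rule shows that all the derivatives of $m_f$ decay rapidly on $\Sigma$.

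{\bf4.} The cone $\Sigma$ is the epigraph of a Lipschitz function. By~\cite[Chapter VI, Theorem 5]{Ste}, its interior has a linear extension operator $E$ which is bounded for all the $W^{k,\infty}$ norms at once. Take $\chi,\tilde\chi\in C_c^\infty(\R^{1+d})$ such that the integer translates of $\chi$ add up to $1$ and $\tilde\chi\chi=\chi$. By~{\bf3},
\[
\sum_{l\in\Z^{1+d}}\tilde\chi(\cdot-l)\,E\big(\chi(\cdot-l)m_f\big)
\]
is a Schwartz function, and it equals $m_f$ on $\Sigma$.
\end{proof}

\section{$MW^+$ Groups: Partial Families}

In this section $G$ is an $MW^+$ group and $\tf\neq\gf_2$. We first list some cases to which Theorems~\ref{thm:RL} and~\ref{thm:S} apply. In the first two, our conclusions overlap with results of~\cite{C2}.

\begin{proposition}\label{prop:adm}
The subspace $\tf$ is admissible in each of the following cases:
\begin{enumerate}
\item $G$ is a M\'etivier group;
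\item $G$ is a product of Heisenberg groups and $\Lc$ is a sum of sub-Laplacians on the factors;
\item $\dim\tf\leq1$.
\end{enumerate}
In addition, for all $G$, $\Lc$ and $d<\dim\gf_2$, almost every $d$-dimensional subspace of $\gf_2$ is admissible.
\end{proposition}

\begin{proof}
Suppose that $\omega\in Z$, and take a line through $\omega$ in $\omega+\kf$. By Lemma~\ref{lem:line}, $N$ stays equal to $N(\omega)>0$ along it until a singular point is reached, and this must happen since $N$ is a norm. So $Z=\emptyset$ in the first case. In the second case $N$ is linear on each component of $\Omega$, so $Z$ is a union of components. For the third case, notice that $Z$ is invariant under positive dilations, does not meet $F_0$, and meets each $F_\eta$ in a relatively open set.

Finally, if $Z\neq\emptyset$, then every direction in $\kf$ is the direction of a segment contained in the unit sphere of $N$. By~\cite{ELR}, the directions of the segments in the boundary of a convex body form a negligible subset of the sphere. By Fubini's theorem, almost no $\kf$ has all its directions in this set.
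\end{proof}

Admissibility cannot be dropped. In particular, \cite[Theorem 10.5]{C1}, which gives $(RL)$ for all $\tf\neq\gf_2$, does not extend to $MW^+$ groups. A related phenomenon for projections of convex surfaces is noted in~\cite[Section 2.3]{C2}.

\begin{proposition}\label{prop:counter}
There are an $MW^+$ group with $\dim\gf_1=8$ and $\dim\gf_2=3$, a sub-Laplacian and a plane $\tf\subset\gf_2$ for which some multiplier has a Schwartz kernel and no continuous representative.
\end{proposition}

\begin{proof}
Let $\gf_1$ be the sum of two copies of the quaternions. For $\omega=(y,z,s)\in\R^3$, let $J_\omega$ act on them by left multiplication by $(y+s)\mathbf i+z\mathbf j$ and $(y-s)\mathbf i+z\mathbf j$, respectively. Choose $\tf$ so that $\rho(y,z,s)=(y,z)$. The frequencies are $\mu_\pm=\sqrt{(y\pm s)^2+z^2}$, and $N=2\mu_++2\mu_-$. If $z\neq0$, every eigenvalue of $L_\omega$ other than $N(\omega)$ is at least
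\[
N(\omega)+2\min(\mu_+,\mu_-)\geq4|y|+2|z| .
\]
Take $\chi\in C_c^\infty(\R^3)$ even in $s$, supported where $|y-1|,|z|,|s|<\frac14$, and with $\chi(1,0,0)=1$. For $z\ne0$, the function $N$ is even and strictly convex in $s$. So we may define a multiplier by
\[
m(N(y,z,s),y,z)=\chi(y,z,s)\quad\text{for }z\neq0,\qquad m=0\quad\text{elsewhere}.
\]
On the support of $\chi$ we have $\mu_\pm\leq y\pm s+z^2$, so $N\leq4y+4z^2$; this is less than $4y+2|z|$ if $z\neq0$. Hence $m(L_\omega,\rho(\omega))=\chi(\omega)\Pi_{0,\omega}$ whenever $z\ne0$. The $\mu_\pm$ are smooth and positive near the support of $\chi$, so $\Kc(m)\in\Sc(G)$ by~\eqref{eq:fibres} and~\eqref{eq:laguerre}.

A continuous representative $\tilde m$ would satisfy $\tilde m(N(\omega),\rho(\omega))=\chi(\omega)$ almost everywhere, hence everywhere. This is impossible, since $N(1,0,0)=N(1,0,\frac12)=4$, whereas $\chi(1,0,0)\neq\chi(1,0,\frac12)$.
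\end{proof}

\section{$MW^+$ Groups: the Full Family}\label{sec:full}

In this section $G$ is an $MW^+$ group and $\tf=\gf_2$, so that $\rho$ is the identity. We use~\eqref{eq:laguerre} with the splitting of $\R^n$ into the eigenspaces of $|J_\omega|$.

\begin{definition}
We say that $\Lc$ has \emph{constant frequencies} if there are a Euclidean norm $|\cdot|$ on $\gf_2^*$ and numbers $0<c_1<\dots<c_h$ such that, for every $\omega\neq0$, the distinct eigenvalues of $|J_\omega|$ are $c_1|\omega|,\dots,c_h|\omega|$. In this case we denote the eigenprojectors by $P_j(\omega)$, and we put $\Rc=\{r\in\Z^h\colon\sum_jc_jr_j=0\}$.
\end{definition}

By Lagrange interpolation,
\begin{equation}\label{eq:lagrange}
|\omega|^{2h-2}P_j(\omega)=\prod_{l\neq j}\frac{-J_\omega^2-c_l^2|\omega|^2}{c_j^2-c_l^2}.
\end{equation}
So $P_j$ is a smooth function on the projective space of $\gf_2^*$. As this space is connected, the rank $2n_j$ of $P_j$ is constant.

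\begin{theorem}\label{thm:full}
The following hold.
\begin{enumerate}
\item The family $(\Lc,-i\Tc)$ has property $(RL)$ if and only if $\Lc$ has constant frequencies and the multiples of $(1,\dots,1)$ are the only $a\in\R^h$ such that
\begin{enumerate}
\item[(a)] $\sum_ja_jc_jr_j=0$ for every $r\in\Rc$, and
\item[(b)] $\sum_ja_jP_j(\omega)$ does not depend on $\omega\neq0$.
\end{enumerate}
\item The family $(\Lc,-i\Tc)$ has property $(S)$ if and only if $\Lc$ has constant frequencies and all the ratios $c_j/c_l$ are rational.
\end{enumerate}
\end{theorem}

We claim no novelty for the sufficiency of constant frequencies with rational ratios (cf.~\cite{ADR1} and~\cite[Sections 5 and 6]{C2}), nor for the case of Heisenberg groups~\cite[Section 7]{C2}. We include their proofs for completeness. We begin by showing that constant frequencies are necessary for either property.

\begin{proposition}\label{prop:cross}
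If $\Lc$ does not have constant frequencies, then some multiplier has a Schwartz kernel and no continuous representative.
\end{proposition}

\begin{proof}
Let $U\subseteq\Omega$ be a small ball about a point where the number of distinct eigenvalues of $|J_\omega|$ attains its maximum on $\Omega$. On $U$ these eigenvalues $\mu_j$ and their projectors are analytic. Suppose that all the ratios $\mu_j/\mu_l$ are constant on $U$. Then $\mu_j=c_j|\omega|$ there, with $|\omega|^2=\tr|J_\omega|^2$. The polynomial identity $\det(z-J_\omega)=\prod_j(z^2+c_j^2|\omega|^2)^{n_j}$ then holds on $U$, hence everywhere, contrary to the assumption.

So some ratio is not constant, and it takes a rational value at some $\omega_1\in U$. Therefore there are $k,k'$ such that $\lambda_k(\omega_1)=\lambda_{k'}(\omega_1)$, although $\lambda_k$ and $\lambda_{k'}$ are different functions on $U$. Take $\chi\in C_c^\infty(U)$ with $\chi(\omega_1)=1$. Define $m(\lambda_k(\omega),\omega)=\chi(\omega)$ for $\omega\in U$, and $m=0$ elsewhere. By analyticity, $m(L_\omega,\omega)=\chi(\omega)\sum_l\Pi_{l,\omega}$ for almost every $\omega$, where $l$ runs through the finitely many indices with $\lambda_l=\lambda_k$ on $U$. Hence $\Kc(m)\in\Sc(G)$. A continuous representative would equal $\chi(\omega)$ at $(\lambda_k(\omega),\omega)$ and $0$ at $(\lambda_{k'}(\omega),\omega)$ for almost every $\omega\in U$, hence for $\omega=\omega_1$. This is absurd.
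\end{proof}

From now on $\Lc$ has constant frequencies. Put $\kappa(k)=\sum_j(2k_j+n_j)c_j$, so that $\lambda_k(\omega)=\kappa(k)|\omega|$. The set $\Lambda=\kappa(\N^h)$ is closed and discrete. For $f\in L^1(G)$, define the continuous functions
\[
m_k(\omega)=\int f^\omega u_{k,\omega}\quad(\omega\ne0),\qquad H(\xi)=\int_G f(x,t)e^{-i\langle\xi,x\rangle}\,\dd x\,\dd t\quad(\xi\in\R^n).
\]
If $f=\Kc(m)$, then $m_k(\omega)=m(\kappa(k)|\omega|,\omega)$ and $M_\omega(f)\Pi_{k,\omega}=m_k(\omega)\Pi_{k,\omega}$ for almost every $\omega$. By continuity, $m_k$ depends only on $\kappa(k)$, and the last identity holds for every $\omega\ne0$. Thus $f\in\Ac_\omega$ for every $\omega\neq0$.

\begin{lemma}\label{lem:limit}
Take $f\in L^1(G)$ and $\sigma\in\gf_2^*$ with $|\sigma|=1$, and assume that $f\in\Ac_{s\sigma}$ for every $s>0$.
\begin{enumerate}
\item There is a continuous function $H_\sigma$ on $[0,\infty)^h$ such that $H(\xi)=H_\sigma(|P_1(\sigma)\xi|^2,\dots,|P_h(\sigma)\xi|^2)$.
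\item If $\omega_i\to0$, $\omega_i/|\omega_i|\to\sigma$ and $(2k^i_j+n_j)c_j|\omega_i|\to y_j$ for every $j$, then $m_{k^i}(\omega_i)\to H_\sigma(y)$.
\item For every $r\in\Rc$, the distribution $\sum_jc_jr_j\partial_jH_\sigma$ vanishes on $(0,\infty)^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf1.} We have $M_{s\sigma}(f)=\sum_km_k(s\sigma)\Pi_{k,s\sigma}$ strongly, so $f^{s\sigma}=\sum_km_k(s\sigma)\gamma_{k,s\sigma}u_{k,s\sigma}$ as distributions. Hence $f^{s\sigma}$ is invariant under the orthogonal group of the range of each $P_j(\sigma)$. Letting $s\to0$, we see that the same holds for $f^0$, and so for $H$.

{\bf2.} By~\eqref{eq:series},
\[
u_{k^i,\omega_i}(x)\to\prod_j\sum_{l\geq0}\frac{(n_j-1)!}{l!\,(n_j-1+l)!}\Big(-\frac{y_j|P_j(\sigma)x|^2}4\Big)^l .
\]
The limit is the mean of $e^{-i\langle\xi,x\rangle}$ over the product of the spheres $|P_j(\sigma)\xi|^2=y_j$. Apply dominated convergence and~{\bf1}.

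{\bf3.} Suppose that $y$ and $y'=y+s(c_jr_j)_j$ belong to $(0,\infty)^h$. Put $\omega_i=\sigma/i$, $k^i_j=\lfloor iy_j/(2c_j)\rfloor$ and $\tilde k^i=k^i+\lfloor is/2\rfloor r$. For large $i$ we have $\tilde k^i\in\N^h$ and $\kappa(\tilde k^i)=\kappa(k^i)$, so $m_{\tilde k^i}(\omega_i)=m_{k^i}(\omega_i)$. By~{\bf2}, $H_\sigma(y')=H_\sigma(y)$.
\end{proof}

\begin{lemma}\label{lem:radial}
If $f=\Kc(m)\in L^1(G)$, then $m$ has a continuous representative if and only if $H$ is radial.
\end{lemma}

\begin{proof}
If $m$ is continuous, then $M_0(f)=m(L_0,0)$, that is, $H(\xi)=m(|\xi|^2,0)$. Conversely, let $H$ be radial. Define $\tilde m(\kappa(k)|\omega|,\omega)=m_k(\omega)$ for $\omega\neq0$, and $\tilde m(|\xi|^2,0)=H(\xi)$. The domain of $\tilde m$ is closed. Since $\Lambda$ is closed and discrete, $\tilde m$ is continuous where $\omega\ne0$. It is continuous where $\omega=0$ by the second assertion of Lemma~\ref{lem:limit}, applied along subsequences. Any bounded continuous extension of $\tilde m$ is a representative of $m$.
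\end{proof}

\begin{lemma}\label{lem:round}
Let $K$ be a closed subgroup of $O(n)$. Call a subspace $U$ of $\R^n$ \emph{round} if $\dim U\geq2$ and $K$ contains $O(U)$, acting trivially on $U^\perp$. Then distinct maximal round subspaces are orthogonal.
\end{lemma}

\begin{proof}
Suppose that $U\neq U'$ are maximal round subspaces which are not orthogonal. Then $U'$ contains a unit vector $w=u+v$ with $u\in U$ and $v\in U^\perp$ both non-zero. Take a non-zero $u'\in U$ orthogonal to $u$, and identify $\mathfrak{so}(n)$ with $\bigwedge^2\R^n$. The reflection in $w^\perp$ belongs to $K$, and it sends $u'\wedge u$ to $(1-2|u|^2)\,u'\wedge u-2|u|^2\,u'\wedge v$. So the Lie algebra of $K$ contains $u'\wedge v$. Conjugating by $O(U)$, we see that it contains $U\wedge v$. Hence $U\oplus\R v$ is round, against the maximality of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By Proposition~\ref{prop:cross}, we may assume that $\Lc$ has constant frequencies. If $a$ satisfies~(a), then
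\[
\theta_a(\kappa(k))=\sum_j(2k_j+n_j)a_jc_j
\]
is a well-defined function on $\Lambda$. The operator $\sum_ja_jL_{\omega,j}$ acts as $\theta_a(\kappa)|\omega|$ on $\ker(L_\omega-\kappa|\omega|)$.

{\bf1.} Assume that~(a) and~(b) have only constant solutions, and take $f=\Kc(m)\in L^1(G)$. Let $K$ be the group of orthogonal transformations which preserve $H$. By Lemma~\ref{lem:limit}, the range of each $P_j(\omega)$ is round. By Lemma~\ref{lem:round}, it lies in exactly one of the mutually orthogonal maximal round subspaces $U_1,\dots,U_q$. Since the projective space is connected, this subspace does not depend on $\omega$. We obtain a partition of $\{1,\dots,h\}$ into sets $B_1,\dots,B_q$ such that $\sum_{j\in B_l}P_j(\omega)$ is the projector onto $U_l$ for every $\omega\neq0$.

Fix $\sigma$. The function $H_\sigma(y)$ depends only on the sums $\sum_{j\in B_l}y_j$. So, for every test function $\varphi$ on $(0,\infty)^h$, the vector $(\langle\partial_jH_\sigma,\varphi\rangle)_j$ is constant on each $B_l$. Its real and imaginary parts therefore satisfy~(b), and they satisfy~(a) by Lemma~\ref{lem:limit}. It follows that $\partial_1H_\sigma=\dots=\partial_hH_\sigma$. Thus $H_\sigma$ is a function of $\sum_jy_j$, and $H$ is radial. Property $(RL)$ follows from Lemma~\ref{lem:radial}.

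{\bf2.} Let $a$ be a non-constant solution of~(a) and~(b). Adding a constant, we may assume that all the $a_j$ are positive. Put $A=\sum_ja_jP_j(\omega)$, and let $f\in\Sc(G)$ be the kernel of $e^{-\Lc'}$, where $\Lc'$ is the sub-Laplacian $-\sum_{l,l'}A_{ll'}X_lX_{l'}$. Then $M_\omega(f)=\exp(-\sum_ja_jL_{\omega,j})$ for $\omega\neq0$. So $f=\Kc(m)$ with $m(\kappa|\omega|,\omega)=e^{-\theta_a(\kappa)|\omega|}$. Since $H(\xi)=e^{-\langle A\xi,\xi\rangle}$ is not radial, property $(RL)$ fails.

{\bf3.} Assume that some ratio $c_j/c_l$ is irrational. We disprove $(S)$ by means of a differential operator whose multiplier is not a polynomial; this obstruction comes from~\cite[Section 2.4]{C2}. The rank of $\Rc$ is at most $h-2$, so~(a) has a non-constant solution $a$. By~\eqref{eq:lagrange}, $A(\omega)=|\omega|^{2h-2}\sum_ja_jP_j(\omega)$ is a polynomial in $\omega$. Apply the differential operator $-\sum_{l,l'}A_{ll'}(D)X_lX_{l'}$ to the kernel of $e^{-\Lc}$. The result is a Schwartz function, and it is the kernel of the multiplier given by
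\[
m(\kappa|\omega|,\omega)=|\omega|^{2h-1}\theta_a(\kappa)e^{-\kappa|\omega|}\qquad(\kappa\in\Lambda,\ \omega\neq0).
\]
Suppose that $m$ has a smooth representative $\tilde m$, and fix $\sigma$ with $|\sigma|=1$. By continuity, $e^{s\kappa}\tilde m(s\kappa,s\sigma)=s^{2h-1}\theta_a(\kappa)$ for all $s\geq0$ and $\kappa\in\Lambda$. Differentiating $2h-1$ times at $s=0$, we see that $\theta_a$ is the restriction of a polynomial. On the infinite set $\kappa(0)+2c_j\N$, this polynomial agrees with an affine function of slope $a_j$. So all the $a_j$ are equal, a contradiction.

{\bf4.} Assume that all the ratios are rational. Rescaling the norm, we may suppose that the $c_j$ are integers. The vectors $(c_jr_j)_j$, for $r\in\Rc$, now span the hyperplane $\sum_jy_j=0$. So $H$ is radial under the hypotheses of Lemma~\ref{lem:limit}. This is condition~(i) of Lemma~\ref{lem:geller} at $\eta_0=0$, and condition~(ii) follows from Lemma~\ref{lem:values}.

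Take $f=\Kc(m)\in\Sc(G)$. Then $f\in\Sc_\Ac$, so~\eqref{eq:geller} holds with $\eta_0=0$. By Borel's lemma there is $v\in C_c^\infty(\gf_2^*;\Sc(\R))$ with Taylor series $\sum_\alpha\omega^\alpha g_\alpha$ at $0$; we regard $v$ as a Schwartz multiplier. We have $\Kc(v)^\omega=\Kc_\Lc(v(\cdot,\omega))^\omega$, and $\Kc_\Lc\colon\Sc(\R)\to L^1(G)$ is continuous. Hence $\|(f-\Kc(v))^\omega\|_1=O(|\omega|^l)$ for every $l$. Replacing $m$ with $m-v$, we may assume that the Schwartz function $(x,\omega)\mapsto f^\omega(x)$ vanishes to infinite order at $\omega=0$.

From $(\ell_k^{\,q})'=-\frac12\ell_k^{\,q}-\frac k{q+1}\ell_{k-1}^{\,q+1}$ and $|\ell_k^{\,q}|\leq1$, we deduce that
\[
|\partial_\omega^\beta u_{k,\omega}(x)|\leq C_\beta\,\kappa(k)^{|\beta|}(1+|x|)^{2|\beta|}(1+|\omega|^{-1})^{|\beta|}.
\]
So $|\partial^\beta m_k(\omega)|\leq C_{\beta,l}\,\kappa(k)^{|\beta|}(|\omega|+|\omega|^{-1})^{-l}$ for every $l$. The same estimate holds for $(\kappa(k)|\omega|)^jm_k(\omega)$, which corresponds to $\Lc^jf$. Since $j$ is arbitrary,
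\[
|\partial^\beta m_k(\omega)|\leq C'_{\beta,l}\,\kappa(k)^{-l}(|\omega|+|\omega|^{-1})^{-l}
\]
for all $\beta$ and $l$. Write $m_{[\kappa]}$ for $m_k$ when $\kappa(k)=\kappa$, and take $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi(0)=1$. By the last estimate, the series
\[
\sum_{\kappa\in\Lambda}m_{[\kappa]}(\omega)\,\chi\Big(\frac\lambda{|\omega|}-\kappa\Big),
\]
whose terms are extended by $0$ where $\omega=0$, converges in $\Sc(\R\times\gf_2^*)$. Since $\Lambda\subseteq\N$, its sum is a representative of $m$.
\end{proof}

\begin{remark}
Constant frequencies force $G$ to be a M\'etivier group. So, on the free $2$-step group with $n\geq3$ generators and with any sub-Laplacian, the full family has both properties if $n$ is odd, and neither if $n$ is even.
\end{remark}

\begin{remark}
Let $\gf_1$ be the quaternions and $\gf_2^*$ the imaginary quaternions, and put $J_\omega x=c\,\omega x+x\omega$ with $c>1$. Then $|J_\omega|$ equals $(c+1)|\omega|$ on the plane spanned by $1$ and $\omega$, and $(c-1)|\omega|$ on its orthogonal complement. This plane depends on $\omega$, so~(b) has only constant solutions. The full family therefore has property $(RL)$ for every $c$, and has property $(S)$ exactly when $c$ is rational.
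\end{remark}

\end{document}
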